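\documentclass[a4paper,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=21mm,right=21mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}

\title{On the defect groups of\\ Morita equivalent blocks}
\author{Claude}
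\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Navarro and Sambale showed that Morita equivalent blocks of defect at most $3$ over an algebraically closed field have isomorphic defect groups. We give a simpler proof which treats all primes alike and requires no information about blocks with particular defect groups. It rests on an elementary argument, valid in arbitrary defect, which shows that the exponent of the center of a defect group is a Morita invariant.
\end{abstract}

\textbf{Keywords:} Morita equivalence, blocks, defect groups, commutator quotient\\
\textbf{AMS classification:} 20C05, 20C20

\section{Introduction}
The \emph{modular isomorphism problem} is concerned with recovering a finite $p$-group from its group algebra in characteristic $p$. Navarro and Sambale~\cite{NS} studied the following version for blocks. Throughout, $F$ is an algebraically closed field of characteristic $p>0$ and $B$ is a block of the group algebra $FG$ of a finite group $G$, with defect group $D$.

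\begin{Question}\label{Q1}
Suppose that $B$ is Morita equivalent over $F$ to a block of another finite group. Are the defect groups of the two blocks isomorphic?
\end{Question}

In general they are not, since there are non-isomorphic $2$-groups with isomorphic group algebras in characteristic $2$ (see \cite{GMR}). However, the answer is positive whenever $|D|\le p^3$, by \cite[Theorem~2.2]{NS}. Our aim is a simpler proof of this theorem.

Three classical Morita invariants are relevant here:
\begin{itemize}
\item The \emph{order} $|D|$, which Brauer read off from the Cartan matrix of $B$.
\item The \emph{exponent} $\exp(D)$, which Külshammer obtained from the $p$-power map on the commutator quotient of $B$ (see \cite[(78)]{K}). This will be reproved below.
\item The \emph{rank} $r(D)$, that is, the largest rank of an elementary abelian subgroup of $D$. It equals the largest complexity of a finitely generated $B$-module (see \cite[Corollary~4]{AE} and \cite[Proposition~2.1]{Bes}).
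\end{itemize}
Among the groups of order at most $p^3$ they separate all but one pair, namely $C_{p^2}\times C_p$ and the non-abelian group $C_{p^2}\rtimes C_p$. This pair is the whole difficulty. For odd $p$ it is handled in \cite[Proposition~2.1]{NS} by comparing numbers of irreducible characters. That comparison depends on two theorems of Watanabe, a formula for the number of characters in the non-abelian case, Dade's theory of cyclic defect groups and a count of subsections. For $p=2$ there is a separate argument based on the representation type.

We replace all of this by one observation: the image of the fixed point algebra $B^D$ in the commutator quotient of $B$ is a Morita invariant. Just as the $p$-power map on the full quotient detects $\exp(D)$, its behavior on this subspace detects $\exp(\Z(D))$. The two critical groups have centers of different exponents, and the theorem follows. Apart from the invariance of the rank, which is used in \cite{NS} as well, only textbook facts are needed.

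The use of the $p$-power map goes back to Brauer and Külshammer. The closest precursor of our invariant is \cite[Lemma~3.3]{NS}, where the center of $FG$ is compared with the commutator space for certain groups with a normal Sylow $p$-subgroup. Sambale~\cite[Theorem~2]{S} proved that the character table of $G$ determines $\exp(\Z(D))$. Like us, he exploits that $|D|$ occurs only once as an elementary divisor of the Cartan matrix. The congruence between dimensions of simple modules behind Proposition~\ref{morita} is an analog of Broué's congruence for perfect isometries \cite[Lemme~1.6]{B90}. We have not found the Morita invariance of $\exp(\Z(D))$ over $F$ in the literature.

In Section~2 we construct the invariant for an arbitrary block. In Section~3 we deduce the theorem on blocks of defect at most $3$ and record two by-products.

\section{The commutator quotient of a block}

For an algebra $A$, let $\K(A)$ be the span of the commutators $xy-yx$ with $x,y\in A$. We write $[x]$ for the image of $x\in FG$ in $FG/\K(FG)$, and similarly for subsets. The elements $[g]$, where $g$ runs through representatives of the conjugacy classes of $G$, form a basis of this quotient. Since $B$ is a direct factor of $FG$, we can identify $[B]$ with $B/\K(B)$. This is a $\Z(B)$-module via $z[x]=[zx]$.

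Let $b$ be the identity of $B$. Choose orthogonal primitive idempotents $e_1,\ldots,e_l$ such that the $Be_i$ represent the projective indecomposable $B$-modules. Let $S_i$ be the simple quotient of $Be_i$, let $n_i:=\dim S_i$, and let $C$ be the Cartan matrix of $B$. Groups act on group algebras by conjugation. Relative traces are denoted by $\Tr$. For a $p$-subgroup $R\le G$, the Brauer homomorphism $\Br_R\colon(FG)^R\to F\C_G(R)$ deletes the terms outside $\C_G(R)$. Finally, $\OO$ is a complete discrete valuation ring of characteristic $0$ with residue field $F$, and $\widehat{b}$, $\widehat{e}_i$ are idempotents of $\OO G$ lifting $b$, $e_i$. The ring $\OO$ serves only for a calculation inside one block; Morita equivalences are not assumed to lift.

We use the following standard facts (see \cite{T} for (a), \cite[Chapters~2 and~3]{N} for (b), \cite[Theorem~3.26]{N} for (c) and \cite{K} for (d)):
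\begin{enumerate}[(a)]
\item We have $\widehat{b}\in\Tr_D^G\bigl((\OO G\widehat{b})^D\bigr)$. If $\Br_R(b)\ne0$, then $R$ is conjugate to a subgroup of $D$.
\item The largest power of $p$ dividing all $n_i$ is $|G:D|_p$, and $|G|_p$ divides every $\dim Be_i$.
\item Exactly one elementary divisor of $C$ equals $|D|$, and the others are proper divisors of $|D|$.
\item For every $F$-algebra $A$, the map $x\mapsto x^p$ induces an additive map $\pi$ on $A/\K(A)$.
\end{enumerate}
Moreover, for every $p$-subgroup $R\le G$ we have
\begin{equation}\label{br}
[xy]=[x\Br_R(y)]\qquad\text{for all }x,y\in(FG)^R.
\end{equation}
Indeed, $[xg]$ is constant as $g$ runs through an $R$-orbit on $G$, and the orbits outside $\C_G(R)$ have length divisible by $p$.

We first show that $[B^D]$ is generated by an integral combination of the $[e_i]$.

\begin{Lemma}\label{gen}
There exist $a\in B^D$ and $w\in\ZZ^l$ such that the following holds:
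\begin{enumerate}[(i)]
\item $Cw\equiv0\pmod{|D|}$ and $w\not\equiv0\pmod{p}$;
\item $[a]=\sum_iw_i[e_i]$ and $\pi[a]=[a]\ne0$;
\item $[B^D]=\Z(B)[a]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $w_i:=n_i/|G:D|_p$. The $i$-th entry of $Cw$ is $(\dim Be_i)/|G:D|_p$, so (i) follows from (b).

Let $t:=|G:D|_{p'}$. By (a), there exists $\widehat{a}\in(\OO G\widehat{b})^D$ with $\Tr_D^G(\widehat{a})=t\widehat{b}$. Let $a\in B^D$ be its reduction. Now $\widehat{b}$ is a sum of primitive idempotents, $n_i$ of which are conjugate to $\widehat{e}_i$ for each $i$. Hence
\[|G:D|\,\widehat{a}\equiv t\widehat{b}\equiv t\sum_{i=1}^ln_i\widehat{e}_i=|G:D|\sum_{i=1}^lw_i\widehat{e}_i\pmod{\K(\OO G)}.\]
As $\OO G/\K(\OO G)$ is a free $\OO$-module (on the conjugacy classes of $G$), we may cancel $|G:D|$. Reducing to $F$ gives $[a]=\sum_iw_i[e_i]$, which is fixed by $\pi$. The trace of $a$ on $S_i$ is therefore $w_i1_F$, and (i) yields $[a]\ne0$.

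For (iii), note that $\Z(B)a\subseteq B^D$. Conversely, let $x\in B^D$. The element $[xgag^{-1}]=[g^{-1}xga]$ depends only on the double coset $DgD$, which contains equally many left and right cosets of $D$. Summing over the cosets, we get
\[t[x]=[x\Tr_D^G(a)]=[\Tr_D^G(x)a]\in\Z(B)[a].\qedhere\]
\end{proof}

\begin{Proposition}\label{morita}
The Morita equivalence class of $B$ determines the $\Z(B)$-module $[B]$ together with the map $\pi$ and the submodule $[B^D]$.
\end{Proposition}
\begin{proof}
Suppose that $v\in\ZZ^l$ satisfies $Cv\equiv0\pmod{|D|}$. Write $C=X\Delta Y$, where $X,Y\in\GL(l,\ZZ)$ and $\Delta$ is the Smith normal form. By (c), all entries of $Yv$ but the last are divisible by $p$. Thus, modulo $p$, all such vectors $v$ lie on one line. By Lemma~\ref{gen}, this line is spanned by $w$, and
\begin{equation}\label{intrinsic}
[B^D]=\Bigl\{z\sum_{i=1}^lv_i[e_i]\;:\;z\in\Z(B),\ v\in\ZZ^l,\ Cv\equiv0\pmod{|D|}\Bigr\}.
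\end{equation}
The Morita equivalence class of $B$ determines the basic algebra $A:=eBe$ up to isomorphism, where $e:=e_1+\ldots+e_l$. Recall that $z\mapsto ze$ is an isomorphism $\Z(B)\to\Z(A)$, and that the inclusion induces an isomorphism $A/\K(A)\to[B]$. (If $b=\sum_jx_jey_j$, then the inverse of the latter is induced by $x\mapsto\sum_jey_jxx_je$.) These maps respect $\pi$ and the action of the center. Furthermore, the $e_i$ represent the conjugacy classes of primitive idempotents of $A$, and $C$ is the Cartan matrix of $A$. Since $C$ determines $|D|$, the right-hand side of \eqref{intrinsic} depends only on $A$.
\end{proof}

It remains to extract group-theoretical information from $[B^D]$. In the next result, the case $Q=1$ is due to Külshammer.

\begin{Proposition}\label{exp}
Let $L:=\bigcap_{k\ge0}\pi^k[B]$ and $Q\in\{1,D\}$. Then $\exp(\C_D(Q))$ is the smallest power $p^n$ such that $\pi^n[B^Q]\subseteq L$. Consequently, $\exp(D)$ and $\exp(\Z(D))$ are Morita invariants of $B$.
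\end{Proposition}
\begin{proof}
As $F$ is perfect, $L$ is a subspace of $[B]$. It lies in the span of the $p$-regular classes, since $g^{p^k}$ is $p$-regular for all $g\in G$ once $k$ is large. It contains $[bs]$ for every $p$-regular $s\in G$, since $s$ is a $p^k$-th power for every $k$. Put $q:=p^n$.

Suppose first that $\exp(\C_D(Q))\le q$. By \eqref{br}, $[B^Q]$ is spanned by the elements $[bg]$ with $g\in\C_G(Q)$. Assume that $[bg]\ne0$, and let $R:=Q\langle g_p\rangle$, where $g_p$ is the $p$-part of $g$. Then $[bg]=[g\Br_R(b)]$ by \eqref{br}, so $R$ is conjugate to a subgroup of $D$ by (a). If $Q=1$, this gives $g_p^q=1$. If $Q=D$, it gives $g_p\in\Z(D)$, and again $g_p^q=1$. Hence $g^q$ is $p$-regular and $\pi^n[bg]=[bg^q]\in L$.

Now suppose that $u^q\ne1$ for some $u\in\C_D(Q)$. Let $a$ be as in Lemma~\ref{gen}, put $m:=|G|_p$ and consider $x:=ua^m\in B^Q$. Since $u$ commutes with $a$, we have $\pi^k[x]=\pi^k[a^m]=[a]\ne0$ for large $k$. In particular, $\pi^n[x]\ne0$. Let $H:=\C_G(u)$ and $c:=\Br_{\langle u\rangle}(a)=\sum_{h\in H}c_hh$. We apply \eqref{br} with $R=\langle u\rangle$, and then (d) to the algebra $FH$, in which $u$ is central. This yields
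\[\pi^n[x]=[u^qa^{mq}]=[u^qc^{mq}]=\sum_{h\in H}c_h^{mq}[u^qh^{mq}].\]
Each $u^qh^{mq}$ has $p$-part $u^q\ne1$. Thus $\pi^n[x]$ is a non-zero combination of $p$-singular classes, and $\pi^n[x]\notin L$.

The last claim follows from Proposition~\ref{morita}.
\end{proof}

\section{Blocks of defect 3}

We can now prove \cite[Theorem~2.2]{NS}. Below, $D_8$ and $Q_8$ are the dihedral and the quaternion group of order $8$. For odd $p$, the non-abelian groups of order $p^3$ and exponent $p$ and $p^2$ are denoted by $p^{1+2}_+$ and $p^{1+2}_-$ respectively.

\begin{Theorem}[Navarro--Sambale]\label{defect3}
If $B$ has defect at most $3$, then every block which is Morita equivalent to $B$ over $F$ has defect groups isomorphic to $D$.
\end{Theorem}
\begin{proof}
By (c) and Proposition~\ref{exp}, the numbers $|D|$, $\exp(D)$ and $\exp(\Z(D))$ are Morita invariants. So is $r(D)$, the largest complexity of a finitely generated $B$-module. A group of order at most $p^2$ is determined by its order and exponent. For each $p$, the five groups of order $p^3$ have distinct columns in the following table:
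\[
\begin{array}{c|ccc|cc|cc}
&\multicolumn{3}{c|}{\text{all }p}&\multicolumn{2}{c|}{p>2}&\multicolumn{2}{c}{p=2}\\
D&C_{p^3}&C_{p^2}\times C_p&C_p^3&p^{1+2}_-&p^{1+2}_+&D_8&Q_8\\\hline
\exp(D)&p^3&p^2&p&p^2&p&4&4\\
\exp(\Z(D))&p^3&p^2&p&p&p&2&2\\
r(D)&1&2&3&2&2&2&1
\end{array}
\]
Hence these invariants determine $D$.
\end{proof}

The method is not limited to small defect. If $p$ is odd and $D$ has order $p^d\ge p^3$ and exponent $p^{d-1}$, then $D$ is $C_{p^{d-1}}\times C_p$ or the non-abelian group $C_{p^{d-1}}\rtimes C_p$. The centers have exponents $p^{d-1}$ and $p^{d-2}$ respectively. Thus Proposition~\ref{exp} also gives \cite[Proposition~2.1]{NS} for odd primes.

Our final result extends the statement on $F\Z(P)^Q$ in \cite[Lemma~3.3]{NS} to arbitrary blocks and to Morita equivalences.

\begin{Corollary}
Let $E$ be the inertial quotient of $B$. Then the fixed point algebra $F\Z(D)^E$ is a Morita invariant of $B$.
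\end{Corollary}
\begin{proof}
Broué~\cite[Proposition~(III)1.1]{B79} showed that $\Br_D(\Z(B))\cong F\Z(D)^E$. In view of Proposition~\ref{morita}, it suffices to prove that $z\in\Z(B)$ annihilates $[B^D]$ if and only if $\Br_D(z)=0$. If $\Br_D(z)=0$, then $z[B^D]=0$ by \eqref{br}. Conversely, let $z[B^D]=0$ and $g\in\C_G(D)$. Then $[zg^{-1}]=z[bg^{-1}]=0$. The coefficient of $[1]$ in $[zg^{-1}]$ is the coefficient of $g$ in $z$. Hence $\Br_D(z)=0$.
\end{proof}

\end{document}
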